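\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[paper=a4paper,left=30mm,right=20mm,top=25mm,bottom=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\orb}{\mathrm{orb}}

\begin{document}
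\title{Monodromy of eigenform loci in genus two.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the topological monodromy group of the eigenform locus of discriminant $D$ in the stratum $\Hs(1,1)$ for all $D\neq 9,16$. We show that the fundamental group of this locus injects into that of the stratum only for $D=4$, and that for every other $D$ the kernel is free of infinite rank. We obtain similar results for the leaves of the absolute period foliation.
\end{abstract}

\section{Introduction}
Let $S$ be a closed oriented surface of genus two and $\Mod$ its mapping class group. Let $\Hs(1,1)$ be the moduli space of holomorphic $1$-forms of genus two with two simple zeros, and let $\Pi$ be the orbifold fundamental group of $\PP\Hs(1,1)$. By \cite{BH}, $\Pi$ is the group of mapping classes of $S$, with the two zeros marked, that commute with the hyperelliptic involution. For a discriminant $D\geq 4$ let $\Omega E_D$ be the locus of eigenforms for real multiplication by the order of discriminant $D$, see \cite{Ca}, \cite{Mc1}, and put $\Omega E_D^\circ=\Omega E_D\cap\Hs(1,1)$. The subject of this paper is the topological monodromy representation
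$$\rho_D:\pi_1^{\orb}(\PP\Omega E^\circ_D)\to\Pi .$$

\medskip

For strata of differentials much is known about monodromy. Calderon and Salter \cite{CS} showed that the image, for a non-hyperelliptic component in genus at least five, is a framed mapping class group. Giannini \cite{G}, using a relation found by Wajnryb \cite{W}, showed that the kernel is large for two components in genus three. For a closed $\GL_2^+(\R)$-orbit the monodromy is the inclusion of the group of affine automorphisms. For the orbit closures that lie between these two extremes the problem of finding the image and the kernel is open in general, and we know of no earlier solution for a non-arithmetic one.

By McMullen's classification \cite{Mc1}, the intermediate orbit closures in the strata of genus two are exactly the loci $\Omega E_D^\circ$. We prove in Theorem \ref{main} that the whole locus $\PP\Omega E_D$, double zeros included, is $\pi_1$-injective in the moduli space of curves. Its monodromy group $G_D\subset\Mod$ is an extension of the Hilbert modular group by a free group on separating twists. For $D\neq 4,9,16$ the image of $\rho_D$ is the full preimage of $G_D$ in $\Pi$. Finally, $\rho_D$ is injective if and only if $D=4$. So an orbit closure need not be $\pi_1$-injective in its stratum, even when the monodromy of the projectivized stratum is faithful.

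The same statements hold for the leaves of the absolute period foliation whose periods are injective, see Theorem \ref{leafthm}. Calsamiglia, Deroin and Francaviglia \cite{CDF} deduced from Mess's theorem \cite{Me} that the generic isoperiodic set over the Teichm\"uller space of genus two is disconnected. In Corollary \ref{isocor} we describe the components for every period class, and, for injective periods, what happens to them when the zeros are marked.

\medskip

\noindent
The proofs compare two groups of loops. A leaf is a disc with two kinds of punctures: products of elliptic curves, and forms with a double zero. Loops around punctures of the first kind are separating twists, and winding numbers show that they stay independent in the Torelli group, Proposition \ref{torelliprop}. Loops around punctures of the second kind land in the point-pushing subgroup of $\Pi$, which is free of rank five. We construct such a loop by collapsing a saddle connection through a Weierstrass point, and we compute its image exactly, Lemma \ref{collapse}. Five disjoint saddle connections then give a basis of the point-pushing subgroup, and a sixth gives a relation that does not hold in the leaf.

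\subsubsection{} Our results are confined to genus two, and for $D=9$ and $D=16$ we find the kernel to be large but do not determine the image. It would be interesting to know these two images, and to know whether the Prym eigenform loci behave in the same way. The explicit surfaces needed for square discriminants are collected in Section \ref{squares}.

\section{Preliminaries.}
Here we fix notation and recall the results on genus two on which the proofs depend.

\subsection{Torelli space}
Let $\T$ be the Teichm\"uller space of $S$, let $\I\subset\Mod$ be the Torelli group and put $\Y=\T/\I$. This is a complex manifold with $\pi_1(\Y)=\I$. Let $\Sg$ be the Siegel upper half space of degree two.

A \emph{splitting} is an unordered decomposition of $H_1(S,\Z)$ as an orthogonal sum of two sublattices of rank two. To a splitting $s$ corresponds the locus $R_s\subset\Sg$ of products of elliptic curves that induce $s$. If the period matrix $\tau$ is computed in a symplectic basis adapted to $s$, then $R_s=\{\tau_{12}=0\}$. The $R_s$ form a locally finite family of disjoint hypersurfaces. We need the following facts, see \cite{Me}.

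\begin{proposition}\label{mess} The period map identifies $\Y$ with $\Sg\setminus\bigcup_s R_s$. The group $\I$ is free. A meridian of $R_s$ is a Dehn twist about a separating curve that induces $s$.
\end{proposition}

Since $\Sg$ is contractible, the winding number of the function $\tau_{12}$ gives a homomorphism $w_s:\I\to\Z$. It takes the value $1$ on meridians of $R_s$ and the value $0$ on meridians of $R_t$ for $t\neq s$.

\subsection{The stratum}
Let $\Omega\T$ and $\Omega\Y$ be the bundles of non-zero holomorphic $1$-forms. A superscript $\circ$ will always denote the subset where the form has two simple zeros. The zeros are then called $p$ and $q$, and they are interchanged by the hyperelliptic involution $\iota$.

A form $\omega$ on $X$ is determined up to a scalar by the image of its zeros in the sphere $X/\iota$. Hence $\PP\Omega\T^\circ\to\T$ is a fibre bundle whose fibre is $X/\iota$ minus the six branch points. Let $F$ be the fundamental group of the fibre. It is free of rank five, it equals $\pi_1(\PP\Omega\T^\circ)$, and there are exact sequences
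\begin{equation}\label{birman}
1\to F\to\Pi\to\Mod\to 1,\qquad 1\to F\to\pi_1(\PP\Omega\Y^\circ)\to\I\to 1 .
\end{equation}
The action of $\Mod$ on the Weierstrass points factors through $\Sp_4(\Z/2)$. Thus the six Weierstrass points can be labelled consistently over $\Y$.

\subsubsection{Invariant saddle connections}\label{arcs}
Let $(X,\omega)\in\Omega\Y^\circ$. A saddle connection $e$ is \emph{invariant} if $\iota(e)=e$. It then joins $p$ to $q$, and its midpoint is a Weierstrass point $w$. Its image in $X/\iota$ is an embedded arc from the base point to the image of $w$. Let $\ell_e\in F$ be the loop that follows this arc, circles $w$ positively and returns.

Suppose that $e_1,\dots,e_k$ are invariant and have disjoint interiors. If $k=5$, then the $\ell_{e_i}$ form a basis of $F$. If $k=6$, then their product in a suitable order is trivial.

\subsection{Leaves}
Fix $\chi\in H^1(S,\C)$. Let $L=L_\chi\subset\Omega\Y$ be the set of forms with cohomology class $\chi$; \emph{we always assume that it is non-empty}. We say that $\chi$ is \emph{injective} if it is injective as a homomorphism $H_1(S,\Z)\to\C$.

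Let $a,b\in\C^2$ be the vectors of $A$- and $B$-periods of $\chi$ in some symplectic basis. Then $a\neq0$. As in \cite{Mc3} put
$$\mathbb D_\chi=\{\tau\in\Sg\,|\,\tau a=b\}.$$
This is a convex open subset of a complex affine line, so it is a disc. Projection to $\Y$ identifies $L$ with $\mathbb D_\chi\cap\Y$. In particular we may also regard $L$ as a subset of $\PP\Omega\Y$.

We use period coordinates on strata. On the stratum of forms with a double zero the absolute periods are local coordinates, so $L\setminus L^\circ$ is closed and discrete in $L$. On $L^\circ$ the integral $z$ of $\omega$ along an arc from $p$ to $q$ is a local holomorphic coordinate. Put
$$K=\Ker\big(\pi_1(L^\circ)\to\pi_1(L)\big).$$
By \eqref{birman} we have a commutative diagram with exact rows
\begin{equation}\label{diagram}
\xymatrix{
1\ar[r]&K\ar[r]\ar[d]&\pi_1(L^\circ)\ar[r]\ar[d]^{\rho_\chi}&\pi_1(L)\ar[r]\ar[d]&1\\
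1\ar[r]&F\ar[r]&\pi_1(\PP\Omega\Y^\circ)\ar[r]&\I\ar[r]&1 .}
\end{equation}

\subsection{Eigenform loci}\label{eigen}
The following is contained in \cite{Mc1}. Let $D\geq4$ be congruent to $0$ or $1$ modulo $4$. There is a plane $U\subset H^1(S,\R)$ such that $\Omega E_D$ consists of the forms $\omega$ for which, in some marking, the classes of $\Real\omega$ and $\Imag\omega$ span $U$. The stabilizer $\Gamma_D\subset\Sp_4(\Z)$ of $U$ is the Hilbert modular group of discriminant $D$.

If $D$ is not a square, then $U$ is defined over $\Q(\sqrt D)$ and $H^1(S,\R)=U\oplus U'$, where $U'$ is the Galois conjugate of $U$. An integral homology class that is annihilated by $U$ is also annihilated by $U'$. Hence in this case the class of an eigenform is injective. If $D=d^2$, then $\Omega E_D$ consists of the pullbacks of forms on elliptic curves under maps of degree $d$ that are surjective on $H_1$.

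Let $\widehat E\subset\Omega\Y$ be the set of forms whose real and imaginary parts span $U$, and let $\chi$ be the class of one of them. As orbifolds, $\PP\Omega E_D=\PP\widehat E/\Gamma_D$. The product structure in the next lemma underlies the foliations studied in \cite{Mc2}.

\begin{lemma}\label{product} The inclusions $L_\chi\to\PP\widehat E$ and $L^\circ_\chi\to\PP\widehat E^\circ$ are homotopy equivalences.
\end{lemma}
\begin{proof} The group $\GL_2^+(\R)$ acts continuously on $\Omega\Y$, preserves the strata, and acts linearly on the pair of classes $(\Real\omega,\Imag\omega)$. For $\omega\in\widehat E$ this pair is a basis of $U$ with positive cup product. So the class of $\omega$ is $g\chi$ for a unique $g\in\GL_2^+(\R)$. Therefore the action gives homeomorphisms $\GL_2^+(\R)\times L\to\widehat E$ and $\GL_2^+(\R)\times L^\circ\to\widehat E^\circ$. Now divide by $\C^*$ and use that $\C^*\backslash\GL_2^+(\R)$ is contractible.
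\end{proof}

\section{The main results.}
In what follows $\chi$ is a class with $L=L_\chi\neq\emptyset$. The \emph{area} of a sublattice with symplectic basis $x,y$ is $\Imag\big(\overline{\chi(x)}\chi(y)\big)$. A splitting is \emph{$\chi$-positive} if both summands have positive area.

\begin{proposition}\label{torelliprop} a) The disc $\mathbb D_\chi$ meets $R_s$ if and only if $s$ is $\chi$-positive. It then does so transversally and in one point.

b) The map $\pi_1(L)\to\I$ is injective. Its image $\I_\chi$ has a basis of separating Dehn twists, one for each $\chi$-positive splitting.

c) $\I_\chi$ has infinite index in $\I$.
\end{proposition}
\begin{proof} a) Use a basis adapted to $s$. On the line $\tau a=b$ the function $\tau_{12}$ is affine. It is not identically zero, because $L\neq\emptyset$. So it has at most one zero, and this zero is simple. If $a_1=0$ or $a_2=0$, then $\tau_{12}$ is constant on the line and has no zero, and $s$ is not $\chi$-positive. Otherwise the zero is the diagonal matrix with entries $b_i/a_i$. This matrix lies in $\Sg$ exactly when $s$ is $\chi$-positive.

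\medskip\noindent
b) By a), $L$ is a disc minus a closed discrete set indexed by the $\chi$-positive splittings. So $\pi_1(L)$ has a basis of meridians $m_s$, one for each such $s$. By transversality $m_s$ maps to a meridian of $R_s$, which is a separating twist.

Take $k$ of the $m_s$ and let $H\subset\I$ be generated by their images. Then $H$ is free by Proposition \ref{mess}, and the corresponding $w_s$ map it onto $\Z^k$. Hence $H$ has rank $k$. Free groups of finite rank are Hopfian, so the $k$ images are a basis of $H$. This proves injectivity.

\medskip\noindent
c) If $s$ is not $\chi$-positive, then the surjection $w_s:\I\to\Z$ vanishes on $\I_\chi$. So it is enough to find one such $s$. Let $x_1,y_1,x_2,y_2$ be a symplectic basis. We may assume that the splitting it defines is $\chi$-positive. Then $\chi(x_1)\neq0$, and $\chi(x_2),\chi(y_2)$ are linearly independent over $\R$. Hence $\Imag\big(\overline{\chi(x_1)}\chi(c)\big)\neq0$ for some $c\in\{x_2,y_2\}$. For a suitable $k\in\Z$ the symplectic pair $x_1,\,y_1+kc$ has negative area, and it spans a summand of the required splitting.
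\end{proof}

\subsection{Collapsing a saddle connection}
We call a saddle connection \emph{free} if it is invariant and no other saddle connection is parallel to it. The surgery in the next proof is the familiar one of breaking up a double zero, see \cite{KZ}. What we need from it is the resulting element of $F$. Winding numbers are taken in the disc $\mathbb D_\chi$.

\begin{lemma}\label{collapse} Let $x=(X,\omega)\in L^\circ$ and let $e$ be a free saddle connection on $X$ with midpoint $w$. Then there are a point $x_e\in L\setminus L^\circ$ and an element $\gamma_e\in K\subset\pi_1(L^\circ,x)$ with the following properties.

a) The image of $\gamma_e$ in $F$ is $\ell_e$.

b) $\gamma_e$ has positive winding number around $x_e$, and winding number zero around every other point of $\mathbb D_\chi\setminus L^\circ$.

c) $x_e$ is the limit, as $t\to0$, of the path in $L^\circ$ from $x$ along which the period of $e$ is multiplied by $t\in(0,1]$. The double zero of $x_e$ is the Weierstrass point with the same label as $w$.
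\end{lemma}
\begin{proof} After a rotation we may assume that $e$ has period $v>0$ from $p$ to $q$. Besides $e$ there are six horizontal rays that start at $p$ or $q$. Since $e$ is free, they never meet a zero again, and they have disjoint interiors. Let $R$ be the primitive of $\omega$ along $e$ and these rays with $R(w)=0$. Fix $M>v/2$ and cut each ray at the point where $R=\pm M$. We obtain an $\iota$-invariant tree.

For small $\varepsilon$, let $N$ be the set of points joined to the tree by a vertical segment of length at most $\varepsilon$. This is an $\iota$-invariant disc, and $R$ extends to a branched covering
$$R:N\to Q=[-M,M]\times[-\varepsilon,\varepsilon].$$
It has degree three and is simply branched at $p$ and $q$, over $\mp v/2$. Moreover $R\circ\iota=-R$.

Put $P_c(u)=u^3-3cu$. Its critical points are $\pm\sqrt c$ and its critical values are $\mp2c^{3/2}$. Let $\Delta$ be the set of $c\in\C$ for which the critical values lie in the interior of $Q$. This is a star-shaped neighbourhood of $0$. For $c\in\Delta$ the set $N_c=P_c^{-1}(Q)$ is a disc.

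A connected triple covering of a disc with two given simple branch values is unique up to isomorphism and has no non-trivial automorphism. So we may identify $(N,R)$ with $(N_{c_0},P_{c_0})$ for some $c_0\in\Delta\setminus\{0\}$, and $\iota$ then becomes $u\mapsto-u$. The triple coverings $\partial N_c\to\partial Q$ vary continuously and $\Delta$ is simply connected. Hence they are all identified with $\partial N\to\partial Q$, compatibly with the involutions.

Replace $(N,\omega)$ by $(N_c,dP_c)$. Since only a disc has been changed, the result $(X_c,\omega_c)$ inherits a marking and has cohomology class $\chi$. We get a continuous map $\Delta\to\Omega\T$ and thus a map $\phi:\Delta\to L$ with $\phi(c_0)=x$. For $c\neq0$ the form $\omega_c$ has two simple zeros, with relative period $\pm4c^{3/2}$. For $c=0$ it has a double zero at $u=0$. In particular $\phi$ is holomorphic and non-constant on $\Delta\setminus\{0\}$, and so it is holomorphic on $\Delta$.

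Let $x_e=\phi(0)$, and let $\gamma_e$ be the image of the positive generator of $\pi_1(\Delta\setminus\{0\},c_0)$. Then $\gamma_e\in K$. Statement b) holds because $\phi$ is holomorphic and non-constant, and $0$ is the only point that it maps outside $L^\circ$. For c) let $c$ tend to $0$ radially.

It remains to prove a). The loop $\gamma_e$ lifts to a loop in $\PP\Omega\T^\circ$ that lies over the family $(X_c)_{c\in\Delta}$. The sphere $X_c/\iota$ is the union of a fixed piece, which contains five branch points, and the disc $N_c/\pm1$. In the coordinate $y=u^2$ on this disc the sixth branch point is $y=0$, and the zeros of $\omega_c$ lie over $y=c$. Trivialize the family of spheres over $\Delta$ by homeomorphisms that are the identity on the fixed piece and preserve $y=0$. Then $\gamma_e$ becomes a loop in the punctured disc $(N/\iota)\setminus\{w\}$ that winds once positively around $w$. The loop $\ell_e$ has the same description, so the two are homotopic.
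\end{proof}

\subsubsection{}
We say that $x\in L^\circ$ is \emph{generic} if no period of an arc from $p$ to $q$ is a real multiple of a non-zero absolute period. This excludes countably many real lines in the coordinate $z$, so generic points exist. A \emph{twin} of an invariant saddle connection $e$ is a different saddle connection from $p$ to $q$ with the same period.

\begin{lemma}\label{free} Let $x\in L^\circ$ be generic.

a) An invariant saddle connection without a twin is free.

b) If $\chi$ is injective, then $x$ has six free saddle connections with disjoint interiors.
\end{lemma}
\begin{proof} a) Let $e$ be invariant with period $v$, and let $e'\neq e$ be parallel to $e$. The period of a closed saddle connection is a non-zero absolute period, so $e'$ is not closed. Orient it from $p$ to $q$. The difference of the periods of $e'$ and $e$ is an absolute period and a real multiple of $v$. Hence it vanishes, and $e'$ is a twin.

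\medskip\noindent
b) We first show that an invariant $e$ has no twin $e'$. Only two rays leave $p$ in a given direction, so $e$ and $e'$ would be the only saddle connections from $p$ to $q$ with period $v$. The involution permutes them and preserves $e$. So it preserves $e'$. Then $e\cup e'$ is the preimage of an embedded arc that joins two branch points, and thus it is a non-separating curve. Its period is zero, which contradicts the injectivity of $\chi$.

Now choose for each Weierstrass point $w$ a shortest path from $w$ to $\{p,q\}$. This path and its image under $\iota$ form an invariant saddle connection $e_w$ with midpoint $w$. It is free by a). Suppose that $w\neq w'$ and that $e_w$ and $e_{w'}$ have a common interior point $y$. They have different midpoints, so they are distinct and cross transversally at $y$. We may assume that $y\neq w$. Go from $w$ to $y$ along $e_w$, and continue to a zero along a half of $e_{w'}$ that contains $y$. This is again a shortest path from $w$ to $\{p,q\}$. It has a corner at the regular point $y$, which is impossible.
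\end{proof}

\begin{theorem}\label{leafthm} Let $\chi$ be injective. Then the image of $\rho_\chi$ is the full preimage of $\I_\chi$ in $\Pi$, and the kernel of $\rho_\chi$ is free of infinite rank.
\end{theorem}
\begin{proof} Take a generic base point, and let $e_1,\dots,e_6$ be as in Lemma \ref{free} b). By Lemma \ref{collapse} a) and Section \ref{arcs} the map $K\to F$ is surjective. The first statement now follows from \eqref{diagram}.

Number the $e_i$ so that $\ell_{e_1}\cdots\ell_{e_6}=1$. Then
$$\gamma=\gamma_{e_1}\cdots\gamma_{e_6}\in\Ker\rho_\chi .$$
The points $x_{e_i}$ are distinct by Lemma \ref{collapse} c), since their double zeros carry different labels. By Lemma \ref{collapse} b), $\gamma$ has positive winding number around $x_{e_1}$. Therefore $\gamma\neq1$.

Thus $\Ker\rho_\chi$ is a non-trivial normal subgroup of infinite index in the free group $\pi_1(L^\circ)$. Such a subgroup is free and not finitely generated.
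\end{proof}

\begin{cor}\label{isocor} a) For every $\chi$, the forms of class $\chi$ in $\Omega\T$ make up an infinite disjoint union of discs, indexed by $\I/\I_\chi$.

b) Let $\chi$ be injective and let $\widetilde L$ be one of these discs. The preimage of $\widetilde L^\circ$ in the universal cover of $\PP\Omega\T^\circ$, that is, in the Teichm\"uller space in which the zeros are marked, is connected. Its fundamental group is free of infinite rank.
\end{cor}
\begin{proof} The set in a) is the preimage of $L$ under the covering $\Omega\T\to\Omega\Y$, which has group $\I$. By Proposition \ref{torelliprop} it has infinitely many components, indexed by $\I/\I_\chi$, and each is a universal cover of $L$.

For b) note that $\pi_1(\widetilde L^\circ)=K$. The map $K\to F=\pi_1(\PP\Omega\T^\circ)$ is surjective by the proof of Theorem \ref{leafthm}. By \eqref{diagram} and Proposition \ref{torelliprop} b) its kernel is $\Ker\rho_\chi$.
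\end{proof}

\subsection{The representation $\rho_D$}
Let $\chi$ be the class of a form in $\Omega E_D$, as in Section \ref{eigen}.

\begin{theorem}\label{main} Let $D\geq4$ be a discriminant.

a) The map $\pi_1^{\orb}(\PP\Omega E_D)\to\Mod$ is injective. Its image $G_D$ fits into an exact sequence
$$1\to\I_\chi\to G_D\to\Gamma_D\to1,$$
where $\I_\chi$ is free on separating twists, one for each $\chi$-positive splitting.

b) If $D\neq4,9,16$, then the image of $\rho_D$ is the full preimage of $G_D$ in $\Pi$.

c) $\rho_4$ is injective. For every $D\geq5$ the kernel of $\rho_D$ is free of infinite rank.
\end{theorem}
\begin{proof} By Lemma \ref{product} there are exact sequences
$$1\to\pi_1(L)\to\pi_1^{\orb}(\PP\Omega E_D)\to\Gamma_D\to1,$$
$$1\to\pi_1(L^\circ)\to\pi_1^{\orb}(\PP\Omega E^\circ_D)\to\Gamma_D\to1 .$$
They map to the sequences
$$1\to\I\to\Mod\to\Sp_4(\Z)\to1,\qquad 1\to\pi_1(\PP\Omega\Y^\circ)\to\Pi\to\Sp_4(\Z)\to1,$$
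and on the right hand terms the maps are the inclusion of $\Gamma_D$. So a) follows from Proposition \ref{torelliprop}, and
$$\Ker\rho_D=\Ker\rho_\chi .$$
Since $\pi_1(L^\circ)\to\pi_1(L)$ is surjective, the image of $\rho_D$ maps onto $G_D$. Hence it is the full preimage of $G_D$ as soon as $K\to F$ is surjective.

If $D$ is not a square, then $\chi$ is injective, and b) and c) follow from Theorem \ref{leafthm}. If $D=4$, then the forms are pulled back by maps of degree two and have no double zeros. So $L^\circ=L$, and $\rho_4$ is injective by a). For $D=d^2$ with $d\geq3$ the required statements about $K\to F$ and $\Ker\rho_\chi$ are proved in Lemma \ref{squarelemma} below.
\end{proof}

\begin{remark} The failure of injectivity is not caused by projectivizing. The kernel of $\pi_1(\Omega\Y^\circ)\to\pi_1(\PP\Omega\Y^\circ)$ is cyclic, so the commutator subgroup of $\Ker\rho_\chi$ dies in $\pi_1^{\orb}(\Hs(1,1))$. By the proof of Lemma \ref{product} it injects into $\pi_1^{\orb}(\Omega E_D^\circ)$. Thus $\pi_1^{\orb}(\Omega E_D^\circ)\to\pi_1^{\orb}(\Hs(1,1))$ is not injective for $D\geq5$.
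\end{remark}

\subsection{Calculation for square discriminants.}\label{squares}
When $D=d^2$ twins do occur, and we have to choose the saddle connections by hand. Let $a$ and $b$ now denote positive integers with $a+b=d$. For $\alpha\in\R$ and $0<h<1$ take three cylinders with marked points:
$$A=\R/a\Z\times[0,h],\qquad p=(0,0),\quad q=(\alpha,h),$$
$$B=\R/b\Z\times[0,h],\qquad p=(0,0),\quad q=(\alpha+1,h),$$
$$C=\R/d\Z\times[0,1-h],\qquad q=(0,0),\,(a,0),\quad p=(-\alpha,1-h),\,(-\alpha-a,1-h).$$
Glue the top of $A$ to the segment $[0,a]$ of the bottom of $C$, and the bottom of $A$ to the segment $[-\alpha-a,-\alpha]$ of the top of $C$. Glue $B$ in the same way to the two remaining segments. All gluings are translations that match the marked points. We obtain a surface $X(\alpha,h)\in\Hs(1,1)$ of area $d$. The involution $\iota$ acts on each cylinder by a half turn that interchanges $p$ and $q$. On $C$ it is $(x,y)\mapsto(-\alpha-x,1-h-y)$.

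The saddle connections from $p$ to $q$ that cross a single cylinder have the following periods, where $k\in\Z$.
$$\begin{array}{lll}
\text{in } A: & A_k, & \alpha+ka+ih,\\
\text{in } B: & B_k, & \alpha+1+kb+ih,\\
\text{in } C,\text{ from }(-\alpha,1-h)\text{ to }(0,0): & C_k, & \alpha+kd-i(1-h),\\
\text{the others in } C: & & \alpha+ja+kd-i(1-h),\quad j=1,2.
\end{array}$$
The $A_k$, $B_k$ and $C_k$ are invariant. In each of these three families, consecutive members have disjoint interiors.

The list shows that the absolute periods do not depend on $(\alpha,h)$ and that they generate $\Z[i]$. Hence $X(\alpha,h)\in\Omega E_{d^2}$. With continuously varying markings the family lies in one leaf $L^\circ=L^\circ_\chi$, and $z=\alpha+ih$. If $1,\alpha,h$ are linearly independent over $\Q$, then $X(\alpha,h)$ is generic. We take such a surface as base point.

A saddle connection that leaves $p$ upwards enters $A$ or $B$, and one that leaves $p$ downwards enters $C$. By comparing imaginary parts we see that every twin of $A_k$, $B_k$ or $C_k$ occurs in the list. So Lemma \ref{free} a) gives:
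\begin{equation}\label{criteria}
\begin{array}{l}
A_k\text{ is free if } ka\not\equiv1 \pmod b,\qquad B_k\text{ is free if } kb\not\equiv-1\pmod a,\\
C_k\text{ is free if } a\neq b .
\end{array}
\end{equation}

\begin{lemma}\label{squarelemma} Let $\chi$ be the class of a form in $\Omega E_{d^2}$.

a) If $d\geq5$, then $K\to F$ is surjective.

b) If $d\geq3$, then $\Ker\rho_\chi$ is free of infinite rank.
\end{lemma}
\begin{proof} By Section \ref{eigen}, any two such classes differ by the actions of $\Sp_4(\Z)$ and $\GL_2^+(\R)$. So we may use any of the families above.

\medskip\noindent
a) Take $a=2$ and $b=d-2\geq3$. By \eqref{criteria} the saddle connections $A_0,A_1,B_0,C_0,C_1$ are free, and their interiors are disjoint. By Lemma \ref{collapse} a) and Section \ref{arcs} the images of the five corresponding elements of $K$ form a basis of $F$.

\medskip\noindent
b) Take $a=1$ and $b=d-1\geq2$. Then every $C_k$ is free. Write $\gamma_k$, $\ell_k$ and $x_k$ for the associated loops and points, and let $H\subset K$ be generated by the $\gamma_k$. The quotient $C/\iota$ is a disc with two branch points. All the $\ell_k$ lie in this disc and are based at the same point of its boundary. Hence $\rho_\chi(H)$ is generated by $\ell_0$ and $\ell_1$, and it is free of rank two.

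We claim that infinitely many of the $x_k$ are distinct. By Lemma \ref{collapse} c), $x_k$ is the marked surface $X(-kd,1)$, defined by the same gluing with $C$ of height zero. Replacing $\alpha$ by $\alpha+d(d-1)$ gives the same translation surface. The marking is changed by the multitwist with exponents
$$d(d-1),\qquad d,\qquad -(d-1)$$
about the cores of $A$, $B$ and $C$, or by its inverse. In homology $[C]=[A]+[B]$, and
$$d(d-1)[A]^2+d\,[B]^2-(d-1)\big([A]+[B]\big)^2=\big((d-1)[A]-[B]\big)^2 .$$
So the multitwist acts on $H_1(S,\Z)$ as a transvection $g$ along the non-zero class $(d-1)[A]-[B]$. Thus $x_{k+d-1}=g^{\pm1}x_k$, with a sign that does not depend on $k$. Since $g$ has infinite order and $\Sp_4(\Z)$ acts on $\Sg$ with finite stabilizers, the claim follows.

By Lemma \ref{collapse} b), the winding numbers around the points $x_k$ map $H$ onto an abelian group of infinite rank. So $H$ is not finitely generated, and $\rho_\chi$ is not injective on $H$. Therefore $\Ker\rho_\chi$ is a non-trivial normal subgroup of infinite index in the free group $\pi_1(L^\circ)$, and it is free of infinite rank.
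\end{proof}

\end{document}
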